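\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}

\title{Shioda maps, Mirror quintics and invariant monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bini, van Geemen and Kelly proved that the Shioda maps onto certain Calabi Yau pencils, and the maps from these pencils to the Mirror family, are birational to quotients by finite groups. We give a short, self-contained proof, which rewrites each invariant monomial by an explicit formula. It shows that the maps are true quotient maps wherever no coordinate vanishes, and it needs no irreducibility hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

The Mirror quintics of Greene and Plesser \cite{GP} resolve the quotients $\overline{M}_t$ of the Dwork quintics by a group of order $125$. Doran, Greene and Judes \cite{DGJ} found that five further pencils of quintics $X_{A,t}$ share the Picard Fuchs equation of this family. Bini, van Geemen and Kelly explained the coincidence by means of rational maps
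$$
X_{dI,t}\;\stackrel{\phi_{A,t}}{\longrightarrow}\;X_{A,t}\;
\stackrel{q_{A,t}}{\longrightarrow}\;\overline{M}_t,
$$
where $X_{dI,t}$ is a deformed Fermat hypersurface and $\phi_{A,t}$ is the monomial map of Shioda \cite{Shi}. Their main result, \cite[Theorem 2.6]{BGK}, says that in any dimension these two maps and their composition are birational to quotient maps by explicit finite groups.

The proof in \cite{BGK} computes two rings of invariants for the Dwork pencil, deduces the statement on the composition, and then reaches a general $A$ by comparing degrees of maps. Bini \cite{Bi}, working in weighted projective space, treats the composition by Galois theory for $t=0$ and by counting points in a fiber for the pencil. For the two factors he refers back to \cite{BGK}, and Kelly \cite{Ke} relies on these results. Quotients of this kind also occur in toric mirror symmetry \cite{Ba,Sho,Cl}, where they are handled through the duality between tori and lattices.

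Here we treat every $A$ directly. Once the coordinate hyperplanes are removed, the theorem comes down to the two identities
$$
y^k\,=\,x^{kA/d},\qquad\quad
y^k\,=\,z_0^{\,k_n/m}\prod_{i<n}z_i^{(k_i-k_n)/d},
$$
in which $y,x,z$ are the coordinates on the three varieties. When the monomial $y^k$ is invariant, the exponents on the right are integers, and so $y^k$ descends. There is no reduction to the Dwork pencil, and no use of degrees of maps, Galois theory or the duality theory of tori.

The ingredients have precedents. Invariant monomials are used for the Dwork pencil in \cite[1.1]{BGK}. The restriction to the torus is used in \cite{Cl} and in \cite[Section 2]{Kl}, where the Shioda map is noted to be Galois, and surjective on the torus. Averaging over the group appears in \cite[Section 2]{Cl}, and the appendix of that paper observes that the columns of the exponent matrix give trivial symmetries. Our contribution is the shortcut: testing invariance on these columns, and on $n$ other vectors, already proves the whole theorem.

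Section \ref{pencils} contains the definitions, Section \ref{maps} the proof, and Section \ref{example} an example.

\section{The pencils and their symmetries}\label{pencils}

\subsection{The three varieties}\label{varieties}
We keep the notation of \cite{BGK}. Varieties are reduced, but may be reducible. Fix $t\in\CC$, $n\geq 2$, and an $n\times n$ matrix $A=(a_{ij})$ of non-negative integers, with $\det A\neq 0$ and with all row and column sums equal to $n$. Let $d$ be the least positive integer for which $B=(b_{ij}):=dA^{-1}$ is integral. All row and column sums of $B$ equal $m:=d/n$, which is therefore an integer. The hypersurfaces $X_{dI,t}$ and $X_{A,t}$ in $\PP^{n-1}$ are the zero loci of
$$
F_{dI,t}=\sum_{i=1}^n y_i^d-nt(y_1\cdots y_n)^m,\qquad
F_{A,t}=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ij}}-nt\,x_1\cdots x_n,
$$
and the singular model of the Mirror is
$$
\overline{M}_t\,:=\,Z(z_1+\ldots+z_n-ntz_0,\;z_0^n-z_1\cdots z_n)\;\subset\,\PP^n.
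$$

\subsection{The maps}
The rational maps $\phi_{A,t}$ and $q_{A,t}$ are the substitutions
$$
\phi_{A,t}:\;\;x_j=\prod_{i=1}^n y_i^{b_{ji}},\qquad\quad
q_{A,t}:\;\;z_0=x_1\cdots x_n,\quad z_i=\prod_{j=1}^n x_j^{a_{ij}}.
$$
For a row vector $k\in\ZZ^n$ write $y^k=y_1^{k_1}\cdots y_n^{k_n}$, so that $x^l=y^{lB}$. From $AB=dI$ and the column sums of $B$ we get
\begin{equation}\label{subst}
\begin{gathered}
z_0=(y_1\cdots y_n)^m,\qquad z_i=y_i^d\quad(1\leq i\leq n),\\
F_{dI,t}(y)\,=\,F_{A,t}(x)\,=\,z_1+\ldots+z_n-ntz_0.
\end{gathered}
\end{equation}

\subsection{The groups}\label{groups}
Let $\zeta$ be a primitive $d$-th root of unity. A column vector $a\in\ZZ^n$ gives the automorphism $g_a$ of $\PP^{n-1}$ which multiplies the $i$-th coordinate by $\zeta^{a_i}$. Put
$$
\Gamma_d\,:=\,\{\,g_a\,:\;a_1+\ldots+a_n\equiv 0\bmod n\,\}.
$$
This finite group fixes the monomials $z_0,\ldots,z_n$ in \eqref{subst}, so it acts on $X_{dI,t}$. We have $\phi_{A,t}\circ g_a=g_{Ba}\circ\phi_{A,t}$. For $g_a\in\Gamma_d$, the map $g_{Ba}$ fixes each monomial of $F_{A,t}$, because $ABa=da$ and $\sum_j(Ba)_j=m\sum_i a_i$ vanish modulo $d$. The groups $\Gamma_A$ and $H_A$ are the kernel and the image of
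$$
\Gamma_d\,\longrightarrow\,{\rm Aut}(X_{A,t}),\qquad g_a\,\longmapsto\,g_{Ba}.
$$

\subsection{The open subsets}\label{opens}
Let
$$
U_y\subset X_{dI,t},\qquad U_x\subset X_{A,t},\qquad U_z\subset\overline{M}_t
$$
be the subsets where no coordinate vanishes. They are affine and stable under the groups above, and their coordinate rings are spanned by the Laurent monomials of degree zero. The maps restrict to morphisms $U_y\rightarrow U_x\rightarrow U_z$.

These subsets are dense. Indeed, no $y_j$ divides $F_{dI,t}$. If $x_j$ divided $F_{A,t}$, all entries in the $j$-th column of $A$ would be $1$, so this column would be the mean of all the columns, contrary to $\det A\neq0$. Finally, each component of $\overline{M}_t$ has dimension at least $n-2$, whereas the complement of $U_z$ is the union of the linear spaces $z_0=z_i=z_1+\ldots+z_n=0$, of dimension $n-3$.

Recall that if a finite group $G$ acts on a projective variety $X$, and $U\subset X$ is a dense, $G$-stable, affine open subset, then $U/G={\rm Spec}(\CC[U]^G)$ is a dense open subset of $X/G$.

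\section{The quotient maps}\label{maps}

\subsection{Theorem}\label{main}
For any $A$ and $t$ as in \ref{varieties}, the maps $\phi_{A,t}$, $q_{A,t}$ and $q_{A,t}\circ\phi_{A,t}$ induce isomorphisms
$$
U_y/\Gamma_A\,\cong\,U_x,\qquad U_x/H_A\,\cong\,U_z,\qquad U_y/\Gamma_d\,\cong\,U_z.
$$
In particular they are birational, respectively, to the quotient maps
$$
X_{dI,t}\rightarrow X_{dI,t}/\Gamma_A,\qquad
X_{A,t}\rightarrow X_{A,t}/H_A,\qquad
X_{dI,t}\rightarrow X_{dI,t}/\Gamma_d.
$$

\medskip\noindent{\bf Proof.}
The set $U_y$ maps onto $U_x$ and onto $U_z$. To lift $x$, choose $w_j$ with $w_j^d=x_j$ and put $y_i=\prod_j w_j^{a_{ij}}$; this works because $BA=dI$. To lift $z$, solve $y_i^d=z_i$ for $i<n$ and then $(y_1\cdots y_n)^m=z_0$ for $y_n$; the relation $z_0^n=z_1\cdots z_n$ gives $y_n^d=z_n$. Both lifts lie in $U_y$ by \eqref{subst}. So pull-back gives inclusions $\CC[U_z]\subset\CC[U_x]\subset R:=\CC[U_y]$. We claim that
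$$
\CC[U_x]\,=\,R^{\Gamma_A},\qquad \CC[U_z]\,=\,R^{\Gamma_d}.
$$

In both cases ``$\subset$'' holds by \ref{groups}. For the converse, note that $g_a$ multiplies a monomial $y^k\in R$ by $\zeta^{ka}$. Averaging over a subgroup of $\Gamma_d$ thus kills the monomials which are not invariant, so its ring of invariants is spanned by the $y^k$ of degree zero such that $d$ divides $ka$ for all $g_a$ in the subgroup.

Let $y^k$ be $\Gamma_A$-invariant. Each column $a$ of $A$ has sum $n$ and satisfies $Ba\equiv0\bmod d$, so $g_a\in\Gamma_A$. Hence $kA/d$ is integral, and
\begin{equation}\label{first}
y^k\,=\,x^{kA/d}.
\end{equation}

Let $y^k$ be $\Gamma_d$-invariant. Taking $a=ne_n$ and $a=e_i-e_n$, where the $e_i$ are the standard basis vectors, shows that $k_n/m$ and the $(k_i-k_n)/d$ are integers, and
\begin{equation}\label{second}
y^k\,=\,z_0^{\,k_n/m}\prod_{i<n}z_i^{(k_i-k_n)/d}.
\end{equation}

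The right hand sides have degree zero in $x$ and in $z$ respectively, since in terms of $y$ each $x_j$ has degree $m$ and each $z_i$ has degree $d$. They thus lie in $\CC[U_x]$ and $\CC[U_z]$, which proves the claim. The remaining isomorphism follows from
$$
\CC[U_x]^{H_A}\,=\,\CC[U_x]\cap R^{\Gamma_d}\,=\,\CC[U_z].\eqno\qed
$$

\section{An example: the cyclic family}\label{example}

\subsection{The order of $H_A$}
The proof did not require the orders of the groups, but for examples the following standard computation is convenient. Let ${\bf e}={}^t(1,\ldots,1)$. If $g_a\in\Gamma_A$, then $g_{Ba}$ fixes a point of $U_x$, so $Ba=c{\bf e}+dv$ with $c\in\ZZ$ and $v\in\ZZ^n$. Multiplying by $A/d$ gives $a=(c/m){\bf e}+Av$, which forces $c/m\in\ZZ$. Thus the columns of $A$ generate $\Gamma_A$, and
$$
H_A\,\cong\,L/(A\ZZ^n+\ZZ{\bf e}),\qquad
L:=\{a\in\ZZ^n:\;a_1+\ldots+a_n\equiv0\bmod n\}.
$$
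The index of $L$ in $\ZZ^n$ is $n$, and ${\bf e}$ has order $n$ modulo $A\ZZ^n$ because $A^{-1}{\bf e}={\bf e}/n$. Therefore $\sharp H_A=|\det A|/n^2$.

\subsection{The cases $n=5$ and $n=3$}
Take
$$
F_{A,t}\,=\,x_1^{n-1}x_2+x_2^{n-1}x_3+\ldots+x_n^{n-1}x_1-nt\,x_1\cdots x_n.
$$
For $n=5$ we have $\det A=1025$, and we recover from Theorem \ref{main} the result of \cite[3.2]{BGK} that the Mirror quintic is birational to a quotient of $X_{A,t}$ by $\ZZ/41\ZZ$.

For $n=3$ we have $d=\det A=9$, and the rows of $B$ are $(4,-2,1)$, $(1,4,-2)$ and $(-2,1,4)$. The group $H_A$ is trivial, so $q_{A,t}$ is birational, and \eqref{second} computes its inverse:
$$
\frac{x_1}{x_3}\,=\,y^{(6,-3,-3)}\,=\,\frac{z_1}{z_0},\qquad
\frac{x_2}{x_3}\,=\,y^{(3,3,-6)}\,=\,\frac{z_1z_2}{z_0^2}.
$$
At $t=1$ the curve $X_{9I,1}$ is the union of the three smooth cubics $y_1^3+\omega y_2^3+\omega^2y_3^3=0$ with $\omega^3=1$. The element $g_{(0,1,-1)}$ of $\Gamma_9=\Gamma_A$ permutes them cyclically, so $X_{A,1}$ is irreducible. Thus the hypothesis of \cite{BGK}, that $X_{A,t}$ be irreducible, does not ensure that $X_{dI,t}$ has a function field. As the proof above uses coordinate rings, it covers such members with no extra argument.

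\end{document}
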